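\documentclass[a4paper]{amsart}
\usepackage[left=32truemm,right=32truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Sharp reverse square function estimates]{Sharp reverse square function estimates for degenerate and convex curves in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bulj, Inami and Shiraki found the order of the best constant in the $L^4$ reverse square function estimate for a $\delta$-neighbourhood of the curve $(\xi,|\xi|^a)$, cut into vertical strips of equal width. We determine this order in $L^p$ for every $2\le p\le\infty$ and every width, for these curves and for every convex $C^2$ graph. There is no $\delta^{-\varepsilon}$ or logarithmic loss, and no finite type condition is imposed. The upper bounds hold for all continuous convex functions with constants depending only on $p$, and so do the matching lower bounds when $p\le4$. For the parabola, this removes the losses from the small cap square function estimates of Gan and of Kim, Wang and Yeung.
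\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}

Suppose that the Fourier transform of a function lives near a curved arc in the plane, and cut the arc into pieces. Curvature makes the pairwise products of the resulting functions almost orthogonal. This is the source of the $L^4$ reverse square function estimate of C\'ordoba and Fefferman \cite{Cordoba79,Cordoba82,Fefferman73}. We study what becomes of the estimate when the exponent, the size of the pieces and the curve all vary.

For a continuous function $\phi$ on a compact interval and $\delta>0$, put
\[
\Gamma_\phi(\delta):=\{(\xi_1,\xi_2):|\xi_2-\phi(\xi_1)|\le\delta\}.
\]
For an interval $I$ and a family $\mathcal I$ of intervals, define
\[
\widehat{F_I}(\xi):=1_I(\xi_1)\widehat F(\xi),\qquad S_{\mathcal I}F:=\Big(\sum_{I\in\mathcal I}|F_I|^2\Big)^{\frac12}.
\]
We write $S_\sigma$ when $\mathcal I$ is the grid $\{[j\sigma,(j+1)\sigma)\}_{j\in\Z}$. Let $R_p(\delta,\sigma)$ be the smallest constant such that
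\[
\|F\|_{L^p(\R^2)}\le R_p(\delta,\sigma)\|S_\sigma F\|_{L^p(\R^2)}
\]
for all $F\in L^2(\R^2)$ with $\supp\widehat F\subset\Gamma_\phi(\delta)$. For $\phi(\xi)=|\xi|^a$ on $[-1,1]$ and $\sigma=2\delta^{1/b}$, we denote it by $R_{a,b,p}(\delta)$. After work of Schippa on integer exponents $a$ (see \cite{Schippa}), Bulj, Inami and Shiraki proved the following.

\begin{thm}[\cite{BIS}]\label{t:BIS}
Let $a\in(0,\infty)\setminus\{1\}$, $b>0$ and $0<\delta\le1$. Then
\[
R_{a,b,4}(\delta)\sim\delta^{-\frac14\max\{0,\frac1b-\frac1a,\frac1b-\frac12\}}.
\]
\end{thm}

The strips in \cite{BIS} need not belong to a grid. By \eqref{e:RdF} below, this changes the $L^p$ norm of the square function only by a bounded factor when $2\le p<\infty$.

Estimates of this kind cannot simply be interpolated, because the projection onto $\Gamma_\phi(\delta)$ is not uniformly bounded on $L^p$. For the parabola and general $p$, Gan \cite{Gan} found $R_{2,b,p}(\delta)$ up to a factor $\delta^{-\varepsilon}$ when $1\le b\le2$. Kim, Wang and Yeung \cite{KWY} treated $b\le1$ and reduced the loss in both ranges to a power of $|\log\delta|$. Such losses are sometimes real: for the cone in $\R^3$, Cushman, Demeter and Wu \cite{CDW} showed that the $L^4$ constant has order $|\log\delta|^{1/4}$. Subcritical decoupling for the parabola has recently been proved without loss \cite{Dec}, but this does not give a square function estimate.

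We show that there is no such loss for convex plane curves. Let $\phi:[0,1]\to\R$ be continuous and convex. For a closed interval $J\subset[0,1]$, let $d(J)$ be the largest vertical distance between the graph of $\phi$ over $J$ and its chord. Set
\[
L(\delta):=\max\{|J|:d(J)\le\delta\},\qquad
K_p(\delta,\sigma):=\sup_{\tau\ge1}\tau^{-\frac1p}\Big(\frac{L(\tau\delta)}{\sigma}\Big)^{\frac12-\frac1p}.
\]

\begin{thm}\label{t:main}
Let $\phi:[0,1]\to\R$ be continuous and convex, and let $\delta,\sigma>0$.
\begin{enumerate}[(i)]
\item If $2\le p\le4$, then
\[
R_p(\delta,\sigma)\sim_p\Big(1+\frac{L(\delta)}{\sigma}\Big)^{\frac12-\frac1p}.
\]
\item If $4<p\le\infty$, then
\[
1+K_p(\delta,\sigma)\lesssim R_p(\delta,\sigma)\lesssim_p1+K_p(\delta,\sigma)+\sigma^{-(\frac12-\frac2p)}.
\]
\item If $4<p\le\infty$ and $\phi''>0$ on a set of positive measure, then
\[
R_p(\delta,\sigma)\sim_{p,\phi}1+K_p(\delta,\sigma)+\sigma^{-(\frac12-\frac2p)}.
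\]
\end{enumerate}
The constants in (i) and (ii) do not depend on $\phi$.
\end{thm}

Here $\phi''$ is the pointwise second derivative, which exists almost everywhere. If $\phi$ is affine, the two bounds in (ii) already agree. Hence the theorem determines the order of $R_p(\delta,\sigma)$ for every convex $C^2$ function and all $p\ge2$, $\delta$ and $\sigma$. When $p>4$ and $\phi''=0$ almost everywhere we obtain only (ii), and the formula in (iii) can then be false (Proposition~\ref{p:example}). We do not track the dependence of the constants on $p$.

\subsection{Degenerate curves}

For the curves of Theorem~\ref{t:BIS}, the result reads as follows.

\begin{cor}\label{c:power}
Let $a\in(0,\infty)\setminus\{1\}$, $b>0$, $2\le p\le\infty$ and $0<\delta\le1$. Then $R_{a,b,p}(\delta)\sim_{a,p}\delta^{-\rho_p(a,b)}$, where
\[
\rho_p(a,b):=\max\Big\{0,\ \Big(\frac1b-\frac1{\max(a,2)}\Big)\Big(\frac12-\frac1p\Big),\ \frac1b\Big(\frac12-\frac2p\Big),\ \frac1b\Big(\frac12-\frac1p\Big)-\frac1p\Big\}.
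\]
\end{cor}

The case $p=4$ is Theorem~\ref{t:BIS}. The case $a=2$ removes the losses in the parabola square function estimates of \cite{Gan,KWY}, including at the critical exponents.

Infinitely flat curves are covered too. For instance, $\phi(\xi)=e^{-2/\xi}$ has $L(\delta)\sim1/\log(2+\delta^{-1})$. Thus, for $2\le p<\infty$ and $\delta\le\frac12$,
\[
R_p(\delta,\sigma)\sim_p1+\big(\sigma\log\delta^{-1}\big)^{-(\frac12-\frac1p)}+\sigma^{-(\frac12-\frac2p)}.
\]

\subsection{Partitions adapted to the curve}

We deduce the upper bound in Theorem~\ref{t:main}(i) from a result in which the intervals may have unequal lengths. It applies in particular to the location-dependent decomposition of a convex curve into maximal flat arcs.

\begin{thm}\label{t:adapted}
Let $\phi:[0,1]\to\R$ be continuous and convex, and let $2\le p\le4$. Let $\mathcal I$ be a finite partition of $[0,1]$ into intervals such that every $J$ with $d(J)\le\delta$ meets at most $\Lambda$ members of $\mathcal I$. If $F\in L^2(\R^2)$ and $\supp\widehat F\subset\Gamma_\phi(\delta)$, then
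\[
\|F\|_{L^p(\R^2)}\le C_p\Lambda^{\frac12}\|S_{\mathcal I}F\|_{L^p(\R^2)}.
\]
\end{thm}

For $p=4$ the proof is the C\'ordoba--Fefferman argument, which Seeger and Ziesler \cite{SZ} adapted to general convex curves. As in \cite{BIS}, we count overlaps using the convexity of $\eta\mapsto\phi(\eta)+\phi(r-\eta)$.

For $2<p<4$ we prove the orthogonality of the products in a weighted $L^2$ space, with one weight for each level of the square function (Proposition~\ref{p:weighted}). Only the $L^1$ norm of this weight is needed. This avoids the Kakeya maximal function, which would cost a logarithm. We also use a Whitney refinement of the intervals, in the manner of Rubio de Francia \cite{RdF}.

For $p>4$, Theorem~\ref{t:main} rests on a bilinear estimate that needs no upper bound for the curvature (Proposition~\ref{p:bilinear}). We combine it with an additive variant of the broad--narrow reduction of \cite{BG,GMW}, a method also used in \cite{Gan,KWY}.

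\subsection*{Notation}
We write $z=(x,t)$ for points of $\R^2$, and $q:=p/2$ throughout. The spectrum of a function is the support of its Fourier transform, which is defined with the kernel $e^{-\ii z\cdot\xi}$. Implicit constants depend only on $p$ unless indicated otherwise. The symbol $\phi'$ means the right derivative. Convolution and the Hardy--Littlewood maximal operator in the variable $x$ are denoted by $*_x$ and $M_x$. Adding an affine function to $\phi$ amounts to a shear and a modulation of $F$, and changes neither $d$ nor $R_p$.

Besides textbook results \cite{Stein}, we use the following facts for $2\le p<\infty$. For any family $\mathcal J$ of non-overlapping intervals, Rubio de Francia's inequality \cite{RdF} and randomization give
\begin{equation}\label{e:RdF}
\Big\|\Big(\sum_n(S_{\mathcal J}G_n)^2\Big)^{\frac12}\Big\|_p\lesssim\Big\|\Big(\sum_n|G_n|^2\Big)^{\frac12}\Big\|_p.
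\end{equation}
The Carleson--Hunt theorem \cite{Hunt} gives, with the supremum over all intervals,
\begin{equation}\label{e:CH}
\big\|\sup_J|G_J|\big\|_p\lesssim\|G\|_p.
\end{equation}
If $G_n$ has spectrum in $\R\times[\alpha_n,\alpha_n']$, where $\alpha_n>0$ and $\alpha_{n+1}\ge4\alpha_n'$, then the Littlewood--Paley inequality gives
\begin{equation}\label{e:LP}
\Big\|\sum_nG_n\Big\|_p\lesssim\Big\|\Big(\sum_n|G_n|^2\Big)^{\frac12}\Big\|_p.
\end{equation}
Finally, if a bounded function $f$ on $\R$ has spectrum in an interval of length $4r$, then
\begin{equation}\label{e:const}
|f(x)|^2\lesssim\int|f(x-y)|^2\,r(1+r|y|)^{-5}\,dy.
\end{equation}
If the spectrum lies in $[-2,2]$, the right side with $r=1$ also controls $|f'(x)|^2$.

\subsection*{Overview}
We prove Theorem~\ref{t:adapted} in Section~\ref{s:adapted} and Theorem~\ref{t:main} in Section~\ref{s:main}. Section~\ref{s:examples} contains the proof of Corollary~\ref{c:power} and the example with $\phi''=0$ almost everywhere. A standard weighted inequality is proved in the Appendix.

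\section{Proof of Theorem~\ref{t:adapted}}\label{s:adapted}

\subsection{Reduction to a polygon}
By scaling in $\xi_2$ we may take $\delta=1$. Put $e_1=0$, and let $e_{i+1}\le1$ be the largest number for which $J_i=[e_i,e_{i+1}]$ satisfies $d(J_i)\le1$. By uniform continuity, the process reaches $1$ after finitely many steps. All the intervals except possibly the last have $d(J_i)=1$.

Let $J_i^-$ and $J_i^+$ be the left and right halves of $J_i$, and let $\mathcal J$ be the family of all these halves. For $J\in\mathcal J$ we have $|F_J|^2\le\Lambda\sum_{I\in\mathcal I}|(F_I)_J|^2$. So \eqref{e:RdF} gives $\|S_{\mathcal J}F\|_p\lesssim\Lambda^{1/2}\|S_{\mathcal I}F\|_p$, and it suffices to prove $\|F\|_p\lesssim\|S_{\mathcal J}F\|_p$.

By the triangle inequality we may discard the last $J_i$ and treat the left and right halves separately. Let $\psi_i$ be the affine function describing the chord over $J_i$, and let $v_i$ be its slope. Let $\psi$ be the convex function equal to $\psi_i$ on each $J_i$. There is a point $\xi\in J_i$ with $\psi_i(\xi)-\phi(\xi)=1$. The secant slope of $\phi$ is at most $v_i-|J_i|^{-1}$ over $[e_i,\xi]$, and at least $v_i+|J_i|^{-1}$ over $[\xi,e_{i+1}]$. By convexity,
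\begin{equation}\label{e:slopes}
v_{i+1}-v_i\ge|J_i|^{-1}+|J_{i+1}|^{-1}.
\end{equation}
Reflection in $\xi_1$ preserves this condition and exchanges left and right halves. It therefore remains to prove the following.

\begin{prop}\label{p:polygon}
Assume \eqref{e:slopes}. Let $F_i\in L^2(\R^2)$ have spectrum in $\Gamma_\psi(2)\cap(J_i^-\times\R)$, and put $S=(\sum_i|F_i|^2)^{1/2}$. Then $\|\sum_iF_i\|_p\lesssim\|S\|_p$ for $2\le p\le4$.
\end{prop}

Call an ordered pair $(i,j)$ \emph{far} if $|i-j|\ge30$, and set
\[
H:=\sum_{(i,j)\text{ far}}F_iF_j.
\]
Since $|(\sum_iF_i)^2-H|\lesssim S^2$, we need to show that
\begin{equation}\label{e:goal}
\|H\|_q\lesssim\|S\|_p^2.
\end{equation}
We may assume that far pairs exist.

\subsection{Overlap lemma and frequency decomposition}
Put $\gamma_i=(e_i,\psi(e_i))$, $\vv_i=(1,v_i)$ and $r_{ij}=|v_i-v_j|^{-1}$. By \eqref{e:slopes},
\begin{equation}\label{e:r}
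r_{ij}\le|J_m|\quad\text{whenever}\quad\min(i,j)\le m\le\max(i,j).
\end{equation}
For a far pair we use the coordinates $(s,s')$ defined by
\[
\zeta=\gamma_i+\gamma_j+s\vv_i+s'\vv_j.
\]
Since $(0,1)=\pm r_{ij}(\vv_i-\vv_j)$, a vertical translation by $\tau$ changes each of $s,s'$ by $|\tau|r_{ij}$ in absolute value. Let
\[
\Pi_{ij}:=\{\zeta:\dist(s,[0,|J_i|])\le7r_{ij},\ \dist(s',[0,|J_j|])\le7r_{ij}\}.
\]

\begin{lem}\label{l:overlap}
Each point of $\R^2$ lies in $\Pi_{ij}$ for only $O(1)$ far pairs $(i,j)$.
\end{lem}

\begin{proof}
Let $\zeta\in\Pi_{ij}$ with $i<j$, and write $r=r_{ij}$. Put $\eta=e_i+s+7r$ and $\eta'=e_j+s'-7r$, so that $\eta+\eta'=\zeta_1$. By \eqref{e:r},
\begin{align*}
\eta&\in[e_i,e_{i+1}+14r]\subset J_i\cup\dots\cup J_{i+14},\\
\eta'&\in[e_j-14r,e_{j+1}]\subset J_{j-14}\cup\dots\cup J_j.
\end{align*}
In particular $\eta\le\eta'$. The slopes of $\psi$ on these sets lie in $[v_i,v_j]$. Hence $\psi(\eta)-\psi_i(\eta)$ and $\psi(\eta')-\psi_j(\eta')$ lie in $[0,14]$. Also $\psi_i(\eta)+\psi_j(\eta')=\zeta_2-7$. Thus $\eta$ belongs to
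\[
U:=\{y\le\zeta_1/2:|u(y)-\zeta_2|\le21\},\qquad u(y):=\psi(y)+\psi(\zeta_1-y),
\]
and $\eta'\in\zeta_1-U$.

The function $u$ is convex and symmetric about $\zeta_1/2$. So $U$ is an interval on which $u$ is non-increasing and drops by at most $42$. If $J_m\cup J_{m+1}\subset U$, then $u'\le v_m-v_{m+1}\le-|J_m|^{-1}$ almost everywhere on $J_m$, and $u$ drops by at least $1$ there. Therefore $U$ meets only $O(1)$ of the intervals $J_m$. The same holds for $\zeta_1-U$ by symmetry. As $U$ depends only on $\zeta$, this leaves $O(1)$ choices for $i$ and $j$.
\end{proof}

The spectrum of $F_iF_j$ lies in $\Pi_{ij}$. So Plancherel's theorem proves Proposition~\ref{p:polygon} for $p=4$, and it also does so for $p=2$. \emph{For the rest of this section, $2<p<4$.}

Fix $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and define
\[
\widehat{F_{i,\le k}}(\xi):=\beta(2^{-k}(\xi_1-e_i))\widehat{F_i}(\xi),\qquad F_{i,k}:=F_{i,\le k}-F_{i,\le k-1}.
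\]
For a far pair let $k_{ij}=\lfloor\log_2r_{ij}\rfloor$. Let $k_*$ be the least of these integers, and put
\[
\mathcal A:=\{(i,k):k\ge k_*,\ 2^k\le|J_i|\}.
\]
All sums over indices $(i,k)$ are restricted to this finite set. Put $F^j_{i,k}=F_{i,k}$ if $k>k_{ij}$, and $F^j_{i,k}=F_{i,\le k}$ if $k=k_{ij}$. Since $F_{i,\le k}=F_i$ when $2^k\ge|J_i|/2$, we have $F_i=\sum_{k\ge k_{ij}}F^j_{i,k}$.

Let $\nu=(i,k,j,l)$ range over the quadruples with $(i,j)$ far, $(i,k),(j,l)\in\mathcal A$ and $k\ge l\ge k_{ij}$. Then
\[
H=\sum_\nu\epsilon_\nu H_\nu,\qquad H_\nu:=F^j_{i,k}F^i_{j,l},
\]
where $\epsilon_\nu=2$ if $k>l$ and $\epsilon_\nu=1$ if $k=l$. We also put
\[
\kappa_\nu:=2^l|v_i-v_j|>\tfrac12.
\]

Let $A_{i,k}=[2^{k-1},\min(2^{k+1},|J_i|/2)]$ and
\[
Q_\nu(\alpha,\alpha'):=\{\zeta:\dist(s,A_{i,k})\le\alpha r_{ij}+\alpha'2^k,\ \dist(s',A_{j,l})\le\alpha r_{ij}+\alpha'2^l\}.
\]
The spectrum of $H_\nu$ lies in $Q_\nu(5,0)$. Choose real smooth functions $\mu_\nu$ and $\tilde\mu_\nu$ such that
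\[
1_{Q_\nu(5,0)}\le\mu_\nu\le1_{Q_\nu(5,1/8)},\qquad1_{Q_\nu(7,1/8)}\le\tilde\mu_\nu\le1_{Q_\nu(7,1/4)},
\]
and such that their derivatives of each order along the vectors $2^k\vv_i$ and $2^l\vv_j$ are uniformly bounded. Let $P_\nu$ and $\tilde P_\nu$ be the corresponding Fourier multiplier operators. Then $P_\nu H_\nu=H_\nu$ and
\begin{equation}\label{e:tilde}
\tilde\mu_\nu=1\quad\text{on}\quad\supp\mu_\nu+(\{0\}\times[-2,2]).
\end{equation}

The sets $Q_\nu(7,1/4)$ have bounded overlap. Indeed, $Q_\nu(7,1/4)\subset\Pi_{ij}$, so by Lemma~\ref{l:overlap} we may fix $(i,j)$. At a point of $Q_\nu(7,1/4)$ we have either $r_{ij}/2<2^k\le56r_{ij}$ or $2^k/8\le s\le3\cdot2^k$. This leaves $O(1)$ values of $k$, and likewise of $l$. In particular,
\begin{equation}\label{e:Bessel}
\sum_\nu\big(\|P_\nu h\|_2^2+\|\tilde P_\nu h\|_2^2\big)\lesssim\|h\|_2^2.
\end{equation}

For $c=(m,n)\in\mathcal A$, define
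\[
|z|_c:=2^n|x+v_mt|+|t|,\qquad\omega_c(z):=2^n(1+|z|_c)^{-5}.
\]
Thus $\omega_c$ is adapted to the tube on which $|F_c|=|F_{m,n}|$ is essentially constant, and
\begin{equation}\label{e:conv}
f*\omega_c(x,t)=\iint f(x+v_ms-2^{-n}y,t-s)\,\frac{dy\,ds}{(1+|y|+|s|)^5}.
\end{equation}
For $\nu=(i,k,j,l)$ we write
\[
c\prec\nu\qquad\text{if}\qquad n\le k\quad\text{and}\quad2^n|v_m-v_i|\le2\kappa_\nu.
\]
The next lemma says that the kernel $\mathcal K_\nu$ of $P_\nu$ then fits inside this tube.

\begin{lem}\label{l:local}
Let $c\in\mathcal A$. If $w\ge0$ satisfies $w(z+z')\le(1+|z'|_c)^5w(z)$ for all $z,z'$, then for $h\in L^2$,
\begin{equation}\label{e:localBessel}
\sum_{\nu:\,c\prec\nu}\int\big(|P_\nu h|^2+|\tilde P_\nu h|^2\big)w\lesssim\int|h|^2w.
\end{equation}
Moreover, if $c\prec\nu$, then
\begin{equation}\label{e:moment}
\int|\mathcal K_\nu(z)|(1+\kappa_\nu^2t^2)(1+|z|_c)^7\,dz\lesssim1.
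\end{equation}
\end{lem}

\begin{proof}
We have $(0,\kappa_\nu)=\pm2^l(\vv_i-\vv_j)$ and $l\le k$. Hence $\mu_\nu$ and $\tilde\mu_\nu$ have bounded derivatives along $2^k\vv_i$ and $(0,\kappa_\nu)$. If $c\prec\nu$, both $2^n\vv_m$ and $(0,1)$ are linear combinations of these two vectors with bounded coefficients. The coordinates dual to the basis $2^n\vv_m$, $(0,1)$ are $(2^n(x+v_mt),t)$. Since the supports have bounded overlap, Lemma~\ref{l:appendix} applies in these coordinates and gives \eqref{e:localBessel}.

The support of $\mu_\nu$ has area $O(2^k\kappa_\nu)$, so integration by parts gives
\[
|\mathcal K_\nu(z)|\lesssim2^k\kappa_\nu\big(1+2^k|x+v_it|+\kappa_\nu|t|\big)^{-20}.
\]
For $c\prec\nu$ we have $|z|_c\le2^k|x+v_it|+4\kappa_\nu|t|$, and \eqref{e:moment} follows.
\end{proof}

\subsection{A majorant for the square function}
Put $\chi_k(x)=2^k(1+2^k|x|)^{-2}$.

\begin{lem}\label{l:majorant}
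There are functions $g_c\ge0$, $c\in\mathcal A$, such that
\begin{gather}
|F_{i,k}|^2\lesssim|F_{i,k}|^2*_x\chi_k\le g_{i,k},\qquad|F_{i,\le k}|^2\lesssim\sum_{n\le k}g_{i,n},\label{e:g1}\\
g_{i,k}(x+y,t)\le(1+2^k|y|)^2g_{i,k}(x,t)\label{e:g2}
\end{gather}
for all $(i,k)\in\mathcal A$, and such that $g:=\sum_cg_c$ satisfies $\|g\|_q\lesssim\|S\|_p^2$.
\end{lem}

\begin{proof}
Let $D_n(x)$ be the dyadic interval of length $2^{-n}$ containing $x$. Put $G_{i,k_*-1}=0$ and
\begin{align*}
G_{i,k}(x,t)&:=\max_{k_*\le n\le k}\ \sup_{y\in D_n(x)}|F_{i,\le n}(y,t)|^2,\\
g_{i,k}&:=\big(|F_{i,k}|^2+G_{i,k}-G_{i,k-1}\big)*_x\chi_k.
\end{align*}
The difference $G_{i,k}-G_{i,k-1}$ is non-negative, and it is constant in $x$ on dyadic intervals of length $2^{-k}$. It is therefore $O(g_{i,k})$. Together with \eqref{e:const}, this gives \eqref{e:g1}. Property \eqref{e:g2} is inherited from $\chi_k$.

Since $G_{i,k}\lesssim(M_xF_i)^2$, for every $w\ge0$ we have
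\[
\int gw\lesssim\int\Big(\sum_{i,k}|F_{i,k}|^2+\sum_i(M_xF_i)^2\Big)M_xw.
\]
Both sums have $L^q$ norm $O(\|S\|_p^2)$. For the first, apply the Hilbert space valued Littlewood--Paley inequality in $x$ to $(e^{-\ii e_ix}F_i)_i$. For the second, use the Fefferman--Stein maximal inequality. As $M_x$ is bounded on $L^{q'}$, duality completes the proof.
\end{proof}

By \eqref{e:conv} and \eqref{e:g2}, for $c=(m,n)$ we have
\begin{equation}\label{e:line}
\int g_c(x+v_ms,t-s)(1+|s|)^{-5}\,ds\lesssim g_c*\omega_c(x,t).
\end{equation}

\subsection{Weighted orthogonality}
Fix $\lambda>0$ and define
\[
E:=\{g>\lambda\},\qquad V:=g1_E+\sum_c(g_c1_E)*\omega_c.
\]
Then
\begin{equation}\label{e:V}
g\le\lambda+V,\qquad\|V\|_1\lesssim\int_Eg.
\end{equation}
For $\nu=(i,k,j,l)$, define
\[
W_\nu:=\begin{cases}
\displaystyle\sum_{c\prec\nu}|F_c|^2&\text{if }l>k_{ij},\\[3ex]
\displaystyle\sum_{m:\,(i,m)\text{ far},\ k_{im}\le k}|F_{m,\le k_{im}}|^2&\text{if }l=k_{ij}.
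\end{cases}
\]

\begin{prop}\label{p:weighted}
For every $h\in L^2(\R^2)$,
\[
\sum_\nu\int|P_\nu h|^2(\lambda+W_\nu)\lesssim\int|h|^2(\lambda+V).
\]
\end{prop}

\begin{proof}
The term $\lambda$ on the left is handled by \eqref{e:Bessel}. To treat $W_\nu$ we introduce
\[
Z_\nu:=\kappa_\nu^{-2}\sum_{c\prec\nu}g_c*\omega_c.
\]

\medskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{e:Z}
\sum_\nu\int\big(|P_\nu h|^2+|\tilde P_\nu h|^2\big)Z_\nu\lesssim\int|h|^2(\lambda+V).
\end{equation}
Split $g_c=g_c1_E+g_c1_{\R^2\setminus E}$. For the first part, use $\kappa_\nu>\frac12$, apply \eqref{e:localBessel} with $w=(g_c1_E)*\omega_c$, and sum in $c$. For the second part, by \eqref{e:Bessel} it suffices to prove the pointwise bound
\begin{equation}\label{e:light}
\sum_{c\prec\nu}(g_c1_{\R^2\setminus E})*\omega_c\lesssim\kappa_\nu^2\lambda.
\end{equation}

Fix $x,t,y,s$ in \eqref{e:conv}. For $c=(m,n)\prec\nu$ put $x_c=x+v_ms-2^{-n}y$. Then
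\[
|x_c-(x+v_is)|\le2^{-n}(|y|+2\kappa_\nu|s|).
\]
Let $\mathcal C$ be the set of those $c\prec\nu$ for which $(x_c,t-s)\notin E$. If it is not empty, choose $c^*\in\mathcal C$ whose second entry is largest. For every $c=(m,n)\in\mathcal C$ we then have $|x_c-x_{c^*}|\le2^{1-n}(|y|+2\kappa_\nu|s|)$. By \eqref{e:g2},
\[
\sum_{c\in\mathcal C}g_c(x_c,t-s)\lesssim\kappa_\nu^2(1+|y|+|s|)^2g(x_{c^*},t-s)\le\kappa_\nu^2(1+|y|+|s|)^2\lambda.
\]
Integrating against $(1+|y|+|s|)^{-5}$ proves \eqref{e:light}, and hence \eqref{e:Z}.

\medskip\noindent\textbf{Step 2: the indices with $l=k_{ij}$.} Here $\frac12<\kappa_\nu\le1$. Let $m$ occur in the sum defining $W_\nu$. If $k_*\le n\le k_{im}$, then $n\le k$ and $2^n|v_m-v_i|\le1$, so $(m,n)\prec\nu$. The function $s\mapsto F_{m,\le k_{im}}(x+v_ms,t-s)$ has spectrum in an interval of length $4$. By \eqref{e:const}, \eqref{e:g1} and \eqref{e:line},
\[
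|F_{m,\le k_{im}}|^2\lesssim\sum_{n\le k_{im}}g_{m,n}*\omega_{m,n}.
\]
Thus $W_\nu\lesssim Z_\nu$, and \eqref{e:Z} applies.

\medskip\noindent\textbf{Step 3: the indices with $l>k_{ij}$.} We show that, for each $c=(m,n)$,
\begin{equation}\label{e:single}
\sum_{\nu:\,c\prec\nu}\int|P_\nu h|^2|F_c|^2\lesssim\int|h|^2g_c+\sum_{\nu:\,c\prec\nu}\kappa_\nu^{-2}\int|\tilde P_\nu h|^2\,(g_c*\omega_c).
\end{equation}
Summing over $c$ and using \eqref{e:V} and \eqref{e:Z} will finish the proof.

For $y\in\R$ put
\[
u_y(t):=e^{-\ii t\psi_m(0)}F_c(y-v_mt,t),\qquad w_y(x,t):=\chi_n(x+v_mt-y).
\]
The Fourier transform of $u_y$ is integrable and supported in $[-2,2]$. For every $s$,
\begin{equation}\label{e:uy}
\int|u_y(t-s)|^2w_y(x,t)\,dy=(|F_c|^2*_x\chi_n)(x+v_ms,t-s).
\end{equation}
By \eqref{e:g1} and \eqref{e:uy} with $s=0$, the left side of \eqref{e:single} is at most a constant times
\[
\sum_{\nu:\,c\prec\nu}\iint|u_yP_\nu h|^2w_y\,dz\,dy.
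\]
Write $u_yP_\nu h=P_\nu(u_yh)+C_{\nu,y}$. By \eqref{e:localBessel} with $w=w_y$, followed by \eqref{e:uy} and \eqref{e:g1}, the terms $P_\nu(u_yh)$ contribute $O(\int|h|^2g_c)$.

By \eqref{e:tilde}, $P_\nu h=P_\nu\tilde P_\nu h$ and $P_\nu(u_yh)=P_\nu(u_y\tilde P_\nu h)$. Hence, with $z'=(x',t')$,
\[
C_{\nu,y}(z)=\int\mathcal K_\nu(z-z')\big(u_y(t)-u_y(t')\big)\tilde P_\nu h(z')\,dz'.
\]
Put $U_y(t)=\int|u_y(t-s)|^2(1+|s|)^{-5}ds$. The derivative form of \eqref{e:const} gives
\[
|u_y(t)-u_y(t')|^2\lesssim|t-t'|^2(1+|t-t'|)^5U_y(t').
\]
Also $w_y(z)\le(1+|z-z'|_c)^2w_y(z')$. The Cauchy--Schwarz inequality and \eqref{e:moment} now yield
\[
\int|C_{\nu,y}|^2w_y\,dz\lesssim\kappa_\nu^{-2}\int|\tilde P_\nu h|^2U_yw_y\,dz.
\]
Finally, $\int U_yw_y\,dy\lesssim g_c*\omega_c$ by \eqref{e:uy}, \eqref{e:g1} and \eqref{e:line}. This proves \eqref{e:single}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:polygon}}
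Take $h=H/(\lambda+V)\in L^2$. Then
\[
\int\frac{|H|^2}{\lambda+V}=\sum_\nu\epsilon_\nu\int H_\nu\,\overline{P_\nu h}.
\]
The left side is finite, so the Cauchy--Schwarz inequality and Proposition~\ref{p:weighted} give
\begin{equation}\label{e:dual}
\int\frac{|H|^2}{\lambda+V}\lesssim\int\sum_\nu\frac{|H_\nu|^2}{\lambda+W_\nu}.
\end{equation}

We bound the last integrand pointwise. For finitely many numbers $y_\alpha\ge0$ with real labels $\tau_\alpha$, comparison with an integral shows that
\begin{equation}\label{e:log}
\sum_\alpha\frac{y_\alpha}{\lambda+\sum_{\tau_{\alpha'}\le\tau_\alpha}y_{\alpha'}}\le\log\Big(1+\frac1\lambda\sum_\alpha y_\alpha\Big).
\end{equation}
There are three kinds of indices $\nu=(i,k,j,l)$.
\begin{itemize}
\item If $l>k_{ij}$, fix $(i,k)$ and give $|F_{j,l}|^2$ the label $2^l|v_i-v_j|=\kappa_\nu$. Every $(j',l')$ with $l'\le k$ and label at most $\kappa_\nu$ satisfies $(j',l')\prec\nu$.
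\item If $k>l=k_{ij}$, fix $(i,k)$ and give all the numbers $|F_{j,\le k_{ij}}|^2$ the same label.
\item If $k=l=k_{ij}$, fix $i$, bound $|F_{i,\le k_{ij}}|^2$ by $\max_n|F_{i,\le n}|^2$, and give $|F_{j,\le k_{ij}}|^2$ the label $k_{ij}$.
\end{itemize}
In each case $W_\nu$ dominates the partial sum in \eqref{e:log}, and the total sum is $O(g)$ by \eqref{e:g1}. Hence
\[
\sum_\nu\frac{|H_\nu|^2}{\lambda+W_\nu}\lesssim\Big(\sum_{i,k}|F_{i,k}|^2+\sum_i\max_{n:\,(i,n)\in\mathcal A}|F_{i,\le n}|^2\Big)\log\Big(1+\frac g\lambda\Big)\lesssim g\log\Big(1+\frac g\lambda\Big).
\]
Combining this with \eqref{e:V} and \eqref{e:dual}, we obtain
\[
|\{|H|>\lambda\}|\le|\{V>\lambda\}|+\frac2\lambda\int\frac{|H|^2}{\lambda+V}\lesssim\frac1\lambda\int g\log\Big(1+\frac g\lambda\Big).
\]
The function $g$ does not depend on $\lambda$. Since $1<q<2$, we have
\[
\int_0^\infty\lambda^{q-2}\log(1+g/\lambda)\,d\lambda=C_qg^{q-1}
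\]
with $C_q<\infty$. Therefore $\|H\|_q\lesssim\|g\|_q\lesssim\|S\|_p^2$, which is \eqref{e:goal}. This proves Proposition~\ref{p:polygon} and Theorem~\ref{t:adapted}.\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The theorem is trivial for $\sigma\ge1$, so we assume $\sigma<1$. The upper bounds are proved first.

\subsection{The case \texorpdfstring{$2\le p\le4$}{p at most 4}}
Let $M=\lceil L(\delta)/\sigma\rceil$. Theorem~\ref{t:adapted} applies with $\Lambda=2$ to the grid of width $M\sigma$. So it suffices to show that
\begin{equation}\label{e:flat}
\|S_{M\sigma}F\|_p\lesssim M^{\frac12-\frac1p}\|S_\sigma F\|_p.
\end{equation}
We fix $t$, write $f=F(\cdot,t)$, and rescale to $\sigma=1$. Let $\eta\ne0$ be a Schwartz function with spectrum in $[-1,1]$, and let $\eta_y=\eta(\cdot-y)$. With $I$ running over the grid of width $M$, the inequalities of Minkowski and Bernstein and Plancherel's theorem give
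\[
\|\eta_yS_Mf\|_p^2\le\sum_I\|\eta_yf_I\|_p^2\lesssim M^{1-\frac2p}\sum_I\|\eta_yf_I\|_2^2\lesssim M^{1-\frac2p}\int|\eta_y|^2(S_1f)^2.
\]
Take the $L^q$ norm in $y$ and apply Young's inequality. Integration in $t$ then gives \eqref{e:flat}.

\subsection{A linear and a bilinear estimate}
For $p=\infty$ the upper bound follows from the Cauchy--Schwarz inequality. In this subsection and the next, $4<p<\infty$.

We replace $\phi$ by $\delta^{-1}\phi(\sigma\,\cdot)$, defined on $[0,N]$ with $N=1/\sigma$. Thus the thickness and the strip width both equal $1$. We write $S=S_1$, and a \emph{unit interval} means a member of this grid. With $L$ now referring to the rescaled function,
\[
K:=K_p(\delta,\sigma)=\sup_{\tau\ge1}\tau^{-\frac1p}L(\tau)^{\frac12-\frac1p}.
\]
We must prove that, for $F$ with spectrum in $\Gamma_\phi(1)$,
\begin{equation}\label{e:large}
\|F\|_p\lesssim\big(1+K+N^{\frac12-\frac2p}\big)\|SF\|_p.
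\end{equation}
Fix a Schwartz function $\eta$ on $\R^2$ with spectrum in $[-1,1]^2$ and $|\eta|\ge1$ on $[-1,1]^2$.

The first lemma is the usual $TT^*$ proof of the Stein--Tomas theorem, with the Fourier decay measured by the size of caps as in \cite{BNW}.

\begin{lem}\label{l:ST}
If $G\in L^2$ has spectrum in $\Gamma_\phi(6)$, then $\|G\|_p\lesssim K\|G\|_2$.
\end{lem}

\begin{proof}
For $t\ne0$ put $r=L(1/|t|)$. We claim that
\[
\Big|\int_0^Ne^{\ii(x\xi+t\phi(\xi))}\,d\xi\Big|\lesssim r.
\]
Let $\xi_0$ be a minimum point of the convex function $\Phi(\xi)=\phi(\xi)+x\xi/t$. If $\xi_0+2r<N$, then $d([\xi_0,\xi_0+2r])>1/|t|$, and so $\Phi(\xi_0+2r)-\Phi(\xi_0)>1/|t|$. Hence the monotone function $|t|\Phi'$ is at least $1/(2r)$ to the right of $\xi_0+2r$. By van der Corput's first derivative test, this region contributes $O(r)$. The region to the left of $\xi_0-2r$ is treated in the same way, and the rest has length at most $4r$. This proves the claim.

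Let $U(t)$ be the operator on $\R$ with multiplier $1_{[0,N]}e^{\ii t\phi}$. Interpolating the claim with Plancherel's theorem gives
\[
\|U(t)\|_{p'\to p}\lesssim L(1/|t|)^{1-\frac2p}\le K^2|t|^{-\frac2p}\qquad(0<|t|\le1).
\]
Choose a Schwartz function $\theta\ge1_{[-6,6]}$ whose inverse Fourier transform $\check\theta$ is supported in $[-1,1]$. The operator $T$ with multiplier $1_{[0,N]}(\xi_1)\theta(\xi_2-\phi(\xi_1))$ satisfies
\[
Th(\cdot,t)=\int\check\theta(t-s)U(t-s)h(\cdot,s)\,ds.
\]
The Hardy--Littlewood--Sobolev inequality gives $\|T\|_{p'\to p}\lesssim K^2$. Since $|\langle G,h\rangle|^2\le\|G\|_2^2\langle Th,h\rangle$, the lemma follows.
\end{proof}

We now group the unit intervals, from left to right, into consecutive \emph{blocks} $B\subset[0,N]$. A block is ended as soon as the oscillation of $\phi'$ on its interior exceeds $8$, or when $N$ is reached. Thus every block but the last has length at least $1$ and oscillation greater than $8$. On any block with its last unit interval removed, the oscillation is at most $8$.

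\begin{lem}\label{l:block}
For every block $B$ we have $\|F_B\|_p\lesssim(1+K)\|SF_B\|_p$.
\end{lem}

\begin{proof}
By the triangle inequality, we may discard the first and the last two unit intervals of $B$. Let $B'$ be what remains. After a shear, $|\phi'|\le4$ on the open $1$-neighbourhood of $B'$. So $\eta(\cdot-z)F_{B'}$ has spectrum in $\Gamma_\phi(6)$. Lemma~\ref{l:ST} and Plancherel's theorem give
\[
\|\eta(\cdot-z)F_{B'}\|_p^2\lesssim K^2\int|\eta(\cdot-z)|^2(SF_{B'})^2.
\]
Take the $L^q$ norm in $z$ and apply Young's inequality.
\end{proof}

\begin{prop}\label{p:bilinear}
Let $A,A'\subset[0,N]$ be intervals with at least three blocks between them, and suppose that $A\cup A'$ has diameter at most $\ell$. Let $G,G'\in L^2$ have spectra in the parts of $\Gamma_\phi(1)$ over $A$ and $A'$ respectively. Then
\[
\|GG'\|_q\lesssim\ell^{1-\frac4p}\|SG\|_p\|SG'\|_p.
\]
\end{prop}

\begin{proof}
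\textbf{Step 1: decomposition by slope and height.} Say $A$ lies to the left of $A'$, and fix three consecutive blocks between them. After subtracting an affine function, we have $\phi'\le-4$ to the left of the middle block, $\phi'\ge4$ to its right, and $\min\phi=0$. Define
\[
s(\xi):=\phi(\xi)-\phi(\xi+1)\quad\text{on }A,\qquad s(\xi):=\phi(\xi)-\phi(\xi-1)\quad\text{on }A'.
\]
The function $s$ is non-increasing on $A$ and non-decreasing on $A'$. The two outer blocks have length at least $1$, so convexity gives
\begin{equation}\label{e:s}
4\le s\le|\phi'|,\qquad s\le\phi\le\ell s\qquad\text{on }A\cup A'.
\end{equation}

For $j\ge2$, let $G_j$ and $G_j'$ be the parts of $G$ and $G'$ where $2^j\le s(\xi_1)<2^{j+1}$. Write $G_{\le j}$ and $G'_{\le j}$ for the partial sums. Then
\[
GG'=\sum_jG_{\le j}G'_j+\sum_jG_jG'_{\le j-1}.
\]
We treat the first sum. The same proof applies to the second after reflection.

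Split $G_j'=\sum_mG'_{j,m}$, where $G'_{j,m}$ is the part with $2^{j+m}\le\phi(\xi_1)<2^{j+m+1}$. By \eqref{e:s}, only $1\le2^m\le2\ell$ occurs, and $G'_{j,m}$ lives over an interval $A'_{j,m}$ of length at most $2^m$. Fix $m$ and put $H_j=G_{\le j}G'_{j,m}$. On the spectrum of $H_j$ we have $2^{j+m-1}\le\xi_2\le2^{j+3}\ell$. Split $j$ into residue classes modulo $\lceil\log_2(64\ell2^{-m})\rceil$ and apply \eqref{e:LP} in $L^q$. This gives
\begin{equation}\label{e:heights}
\Big\|\sum_jH_j\Big\|_q\lesssim\log(64\ell2^{-m})\Big\|\sum_j|H_j|^2\Big\|_{p/4}^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2: local orthogonality.} Fix $j$. Let $I$ and $I'$ run over the unit intervals that meet $A\cap\{s<2^{j+1}\}$ and $A'_{j,m}$ respectively, and choose points $\xi_I,\xi_{I'}$ in these intersections. Then
\[
H_j=\sum_{I,I'}(G_{\le j})_I(G'_{j,m})_{I'}
\]
has at most $n:=C\ell2^m$ terms. By the definition of $s$, the function $\phi$ varies by at most $2^{j+1}$ on each of the intersections. So the spectrum of the term $(I,I')$ lies in an axis-parallel $O(1)\times O(2^j)$ rectangle centred at
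\[
\big(\xi_I+\xi_{I'},\ \phi(\xi_I)+\phi(\xi_{I'})\big).
\]

Any axis-parallel $1\times2^j$ rectangle contains only $O(1)$ of these centres. Indeed, write $I=[\iota,\iota+1)$ and $I'=[\iota',\iota'+1)$. The first coordinate determines $\iota+\iota'$ up to $O(1)$ choices. Fix this sum and increase $\iota'$ by an integer $r\ge1$. Then $\phi(\xi_I)$ does not decrease, while $\phi(\xi_{I'})$ increases by at least $2^j(r-1)$.

Put $T_j=(SG_{\le j})^2(SG'_{j,m})^2$. Let $\mathcal D_j$ be the grid of dyadic $1\times2^{-j}$ rectangles. For $Q\in\mathcal D_j$ with centre $(x_Q,t_Q)$, put
\[
\eta_Q(x,t):=\eta(x-x_Q,2^j(t-t_Q)),\qquad b_Q:=\frac1{|Q|}\int T_j|\eta_Q|^2.
\]
The counting bound and Plancherel's theorem give $\|\eta_QH_j\|_2^2\lesssim b_Q|Q|$. The spectrum of $\eta_QH_j$ has area $O(n/|Q|)$. Therefore
\begin{equation}\label{e:two}
\frac1{|Q|}\int_Q|H_j|^2\lesssim b_Q,\qquad\sup_Q|H_j|^2\lesssim nb_Q.
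\end{equation}

\medskip\noindent\textbf{Step 3: summation.} Define the sublinear operator
\[
\mathcal Mw(z):=\sup_{Q\ni z}\ \sup_f\frac1{|Q|}\int_Qf|w|,
\]
where $Q\in\bigcup_j\mathcal D_j$, and $f$ satisfies $0\le f\le n$ and $\int_Qf\le|Q|$. This operator has norm at most $1$ on $L^\infty$. The grids $\mathcal D_j$ are nested, so it has weak type $(1,1)$ with constant $n$. By Marcinkiewicz interpolation, its norm on $L^{(p/4)'}$ is $O(n^{1-4/p})$.

Let $M_{\rm s}$ be the strong maximal operator. For $w\ge0$, \eqref{e:two} gives
\[
\int\sum_j|H_j|^2w\lesssim\sum_j\sum_{Q\in\mathcal D_j}b_Q\int_Q\mathcal Mw\lesssim\int\Big(\sum_jT_j\Big)M_{\rm s}\mathcal Mw.
\]
By duality and H\"older's inequality,
\[
\Big\|\sum_j|H_j|^2\Big\|_{p/4}^{1/2}\lesssim n^{\frac12-\frac2p}\big\|\sup_jSG_{\le j}\big\|_p\Big\|\Big(\sum_j(SG'_{j,m})^2\Big)^{\frac12}\Big\|_p.
\]
The last factor is $O(\|SG'\|_p)$ by \eqref{e:RdF}. The function $G_{\le j}$ is obtained from $G$ by restricting $\xi_1$ to a half-line, which cuts at most one unit interval. Hence $SG_{\le j}\le SG+\sup_I\sup_J|(G_I)_J|$, and \eqref{e:CH} gives
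\[
\big\|\sup_jSG_{\le j}\big\|_p\lesssim\|SG\|_p+\Big(\sum_I\|G_I\|_p^p\Big)^{\frac1p}\lesssim\|SG\|_p.
\]
Insert these bounds into \eqref{e:heights} and sum over $m$. Since $p>4$,
\[
\sum_{1\le2^m\le2\ell}\log(64\ell2^{-m})\,(\ell2^m)^{\frac12-\frac2p}\lesssim\ell^{1-\frac4p},
\]
and the proposition follows.
\end{proof}

\subsection{The case \texorpdfstring{$p>4$}{p greater than 4}}
We prove \eqref{e:large}. By the triangle inequality we may assume that $F=\sum_BF_B$, where $B$ runs over every fourth block. Only these blocks are considered below.

Let $D$ run over the closed intervals obtained from $[0,N]$ by repeated bisection, and put $F^D=\sum_{B\subset D}F_B$. Let $D_\pm$ be the halves of $D$. At most one block $B(D)\subset D$ has the midpoint of $D$ in its interior, and
\[
F^D=F^{D_-}+F_{B(D)}+F^{D_+},
\]
where the middle term may be absent. Let $X_D$ be the sum of the absolute values of the three pairwise products of these terms. Proposition~\ref{p:bilinear} applies to each product, so
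\[
\|X_D\|_q\lesssim|D|^{1-\frac4p}\|SF^D\|_p^2.
\]

Any three complex numbers satisfy
\[
|y_1+y_2+y_3|^2\le\max_j|y_j|^2+3\sum_{j<k}|y_jy_k|.
\]
The coefficient of the maximum is $1$, so this inequality can be iterated without loss. Since $F^D=0$ for all sufficiently short $D$, we obtain
\[
|F|^2\le\max_B|F_B|^2+3\sum_{k\ge0}\ \max_{|D|=2^{-k}N}X_D.
\]
Take $L^q$ norms and bound each maximum by an $\ell^q$ sum. As $p\ge2$, both $\sum_B\|SF_B\|_p^p$ and $\sum_{|D|=2^{-k}N}\|SF^D\|_p^p$ are at most $\|SF\|_p^p$. With Lemma~\ref{l:block}, this gives
\[
\|F\|_p^2\lesssim\Big((1+K)^2+\sum_{k\ge0}(2^{-k}N)^{1-\frac4p}\Big)\|SF\|_p^2,
\]
which proves \eqref{e:large}.

\subsection{Sharpness of constants in Theorem~\ref{t:main}}
We return to the original function $\phi$ on $[0,1]$. A single strip shows that $R_p\ge1$. The other two examples are versions of the flat and concentrated examples in \cite{Gan}. For a measurable set $A\subset[0,1]$, put
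\begin{equation}\label{e:test}
F(x,t)=\frac{\sin\delta t}{\delta t}\int_Ae^{\ii(x\xi+t\phi(\xi))}\,d\xi.
\end{equation}
Then $\widehat F$ is a multiple of the indicator function of $\Gamma_\phi(\delta)\cap(A\times\R)$.

\medskip\noindent\textbf{The bound $R_p\gtrsim K_p$ for $2\le p\le\infty$.}
Fix $\tau\ge1$, and let $A$ be an interval with $d(A)\le\tau\delta$ and $|A|=L(\tau\delta)$. Since $R_p\ge1$, we may assume that $|A|\ge\sigma$. If $v$ is the slope of the chord over $A$, then $|F|\gtrsim|A|$ on the set where $|x+vt|\le(2|A|)^{-1}$ and $|t|\le(2\tau\delta)^{-1}$. Thus
\[
\|F\|_p\gtrsim|A|^{1-\frac1p}(\tau\delta)^{-\frac1p}.
\]
There are $O(|A|/\sigma)$ non-zero pieces $F_I$. Each satisfies $\|F_I\|_\infty\le\sigma$ and $\|F_I\|_2^2\lesssim\sigma/\delta$. By the inequalities of H\"older and Minkowski,
\[
\|S_\sigma F\|_p\lesssim(|A|/\sigma)^{\frac12}\sigma^{1-\frac1p}\delta^{-\frac1p}.
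\]
Hence $R_p\gtrsim\tau^{-1/p}(|A|/\sigma)^{1/2-1/p}$. This completes the proof of (ii), and the case $\tau=1$ completes the proof of (i).

\medskip\noindent\textbf{The bound $R_p\gtrsim_{p,\phi}\sigma^{-(1/2-2/p)}$ in (iii).}
Since $K_\infty=\sigma^{-1/2}$, we may assume $4<p<\infty$. Since $R_p$ is non-decreasing in $\delta$, we may assume $\delta\le1$. Choose $c>0$ such that $A=\{\xi\in(0,1):\phi''(\xi)\ge c\}$ has positive measure. The function \eqref{e:test} satisfies $|F|\gtrsim|A|$ on a neighbourhood of the origin depending only on $\phi$, so $\|F\|_p\gtrsim_\phi1$.

We estimate the square function by the Hausdorff--Young argument from planar restriction theory \cite{Fefferman70,Sjolin}. With $\Delta=\bigcup_I(A\cap I)^2$, we have
\[
(S_\sigma F)^2\le\iint_\Delta e^{\ii[x(\xi-\xi')+t(\phi(\xi)-\phi(\xi'))]}\,d\xi\,d\xi'.
\]
For $r>0$, the function $\xi'\mapsto\phi(\xi'+r)-\phi(\xi')$ is non-decreasing and has positive right derivative at the points of $A$. So the locally Lipschitz map $(\xi,\xi')\mapsto(\xi-\xi',\phi(\xi)-\phi(\xi'))$ is injective on $\Delta$ off the diagonal. Its Jacobian $|\phi'(\xi)-\phi'(\xi')|$ is positive there. It is also at least $c|u(\xi)-u(\xi')|$, where $u(\xi)=|A\cap[0,\xi]|$.

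The map $u$ sends Lebesgue measure on $A\cap I$ to Lebesgue measure on an interval of length $|A\cap I|\le\sigma$. Since $q'<2$, a change of variables and the Hausdorff--Young inequality give
\[
\|(S_\sigma F)^2\|_q^{q'}\lesssim\iint_\Delta|\phi'(\xi)-\phi'(\xi')|^{1-q'}\,d\xi\,d\xi'\lesssim_{p,c}\sum_I|A\cap I|^{3-q'}\le\sigma^{2-q'}.
\]
Thus $\|S_\sigma F\|_p\lesssim_{p,\phi}\sigma^{1/2-2/p}$. This completes the proof of Theorem~\ref{t:main}.\qed

\section{Degenerate curves and a singular example}\label{s:examples}

\subsection{Proof of Corollary~\ref{c:power}}
The origin is a grid point. By the triangle inequality and reflections, it therefore suffices to consider the convex function $\phi(\xi)=\pm\xi^a$ on $[0,1]$, with the minus sign when $a<1$. Put $m=\max(a,2)$.

For any interval $J$, the quantity $d(J)$ is at least a constant times $|J|^2$ times the minimum of $\phi''$ on the middle half of $J$. Hence $d(J)\gtrsim_a|J|^m$. The reverse inequality holds for $J=[0,r]$ if $a\ge2$, and for $J=[1-r,1]$ with $r\le\frac12$ if $a<2$. It follows that $L(\delta)\sim_a\min(1,\delta)^{1/m}$.

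The function
\[
\tau\mapsto\tau^{-\frac1p}\min(1,\tau\delta)^{\frac1m(\frac12-\frac1p)}
\]
is a multiple of a power of $\tau$ on $[1,1/\delta]$, and it is non-increasing afterwards. Therefore
\[
K_p(\delta,\sigma)\sim_a(\delta^{\frac1m}/\sigma)^{\frac12-\frac1p}+\delta^{\frac1p}\sigma^{-(\frac12-\frac1p)}.
\]
Now set $\sigma=2\delta^{1/b}$. For $p>4$, the corollary follows from Theorem~\ref{t:main}(iii). For $p\le4$ it follows from Theorem~\ref{t:main}(i), because the third entry in $\rho_p(a,b)$ is then at most the first, and the fourth is at most the second.\qed

\subsection{The hypothesis in Theorem~\ref{t:main}(iii)}
This hypothesis cannot be omitted, nor replaced by strict convexity.

\begin{prop}\label{p:example}
There are a continuous strictly convex function $\phi$ on $[0,1]$ and sequences $\delta_k,\sigma_k\to0$ such that $R_p(\delta_k,\sigma_k)\lesssim_p\log(1/\sigma_k)$ for every $2\le p<\infty$.
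\end{prop}

\begin{proof}
Let $N_0=1$ and $N_k=2^{N_{k-1}}$. Let $\phi_k$ be the piecewise affine function that interpolates $4^{N_k\xi}$ at the multiples of $1/N_k$. Choose $\varepsilon_k>0$ decreasing so fast that $\sum_{n>k}\varepsilon_n4^{N_n}\le\varepsilon_k/4$ for all $k$. Put
\[
\phi=\sum_{k\ge1}\varepsilon_k\phi_k,\qquad\delta_k=\varepsilon_k/4,\qquad\sigma_k=1/N_k.
\]
The function $\phi$ is continuous and convex. It has a corner at every dyadic rational in $(0,1)$, so it is strictly convex.

Let $F$ have spectrum in $\Gamma_\phi(\delta_k)$, and let $J$ belong to the grid of width $1/N_{k-1}$. On $J$ the sum $\sum_{n<k}\varepsilon_n\phi_n$ is affine, and we remove it by a shear and a modulation. For $I=[j\sigma_k,(j+1)\sigma_k)\subset J$, the spectrum of $F_I$ then lies in the set where
\[
\tfrac12\,4^j\le\xi_2/\varepsilon_k\le2\cdot4^{j+1}.
\]
Applying \eqref{e:LP} to each residue class of $j$ modulo $3$ gives $\|F_J\|_p\lesssim\|S_{\sigma_k}F\|_p$. There are $N_{k-1}=\log_2(1/\sigma_k)$ intervals $J$, and the triangle inequality finishes the proof.
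\end{proof}

\appendix
\section{A weighted Bessel inequality}

\begin{lem}\label{l:appendix}
Let $(\mu_\nu)$ be a finite family in $C_c^\infty(\R^2)$ with $\sum_\nu|\partial^\alpha\mu_\nu|^2\lesssim1$ for $|\alpha|\le6$. Let $w\ge0$ satisfy $w(z+z')\lesssim(1+|z'|)^5w(z)$. Then, for $h\in L^2(\R^2)$,
\[
\sum_\nu\int|\mu_\nu(D)h|^2w\lesssim\int|h|^2w.
\]
\end{lem}

\begin{proof}
Let $\mathcal K$ be the $\ell^2$-valued kernel of $(\mu_\nu(D))_\nu$. Take $\theta\in C_c^\infty(\R^2)$ with $\sum_{n\in\Z^2}\theta(\cdot-n)=1$, and put $\mathcal K^n=\theta(\cdot-n)\mathcal K$. We claim that
\[
\sup_\xi\|\widehat{\mathcal K^n}(\xi)\|_{\ell^2}\lesssim(1+|n|)^{-6}.
\]
For bounded $n$ this follows from Minkowski's inequality. For large $n$, say with $|n_1|\ge|n_2|$, write $\mathcal K^n$ as the product of $x^6\mathcal K$ and $x^{-6}\theta(\cdot-n)$. The Fourier transform of the first factor is bounded in $\ell^2$ by hypothesis. That of the second has $L^1$ norm $O(|n|^{-6})$. This proves the claim.

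On a unit square $Q$, the function $\mathcal K^n*h$ depends only on the values of $h$ on $Q^*-n$, where $Q^*$ is a fixed concentric dilate of $Q$. By Plancherel's theorem and the assumption on $w$,
\[
\int_Q\|\mathcal K^n*h\|_{\ell^2}^2\,w\lesssim(1+|n|)^{5-12}\int_{Q^*-n}|h|^2w.
\]
Sum over a tiling by unit squares, take square roots, and sum over $n\in\Z^2$. The last sum converges because $\frac72>2$.
\end{proof}

\end{document}
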